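\documentclass[12pt, a4paper]{article}
\usepackage[left=2.8cm, right=2.8cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{thmtools, thm-restate}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pow}{\mathcal{P}}

\title{Short proofs of bounds for cross-Sperner systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
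Non-empty families $\F_1,\ldots,\F_k$ of subsets of $[n]$ form a \emph{cross-Sperner system} if no member of one family is contained in a member of another. Behague, Kuperus, Morrison and Wright disproved a conjecture of Gerbner, Lemons, Palmer, Patk\'os and Sz\'ecsi by showing that, for large $n$, the product $\prod_i|\F_i|$ can be as large as $(2^n/(ek))^k$. We give a few-line proof of this theorem, by colouring a collection of disjoint blocks. We also give short, self-contained proofs of their other bounds on the product and the sum. Both upper bounds follow from one inequality of Gladkov, and the bound on the product improves as a result.
\end{abstract}

\section{Introduction}

Two sets are \emph{comparable} if one of them contains the other, and an \emph{antichain} is a family with no two distinct comparable members. By Sperner's theorem~\cite{Sperner}, an antichain in $\Pow([n])$ has at most $\binom{n}{\floor{n/2}}$ members.

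This note concerns the version of the problem in which comparable pairs are forbidden only between different families. For $k\ge2$, a tuple $(\F_1,\ldots,\F_k)$ of non-empty subfamilies of $\Pow([n])$ is \emph{cross-Sperner} if $F\not\subseteq G$ whenever $F\in\F_i$, $G\in\F_j$ and $i\ne j$. The first result on pairs is Seymour's inequality~\cite{Seymour},
\begin{equation}\label{eq:seymour}
|\F|^{1/2}+|\G|^{1/2}\le 2^{n/2}.
\end{equation}
Write $\pi(n,k)$ for the largest value of $\prod_i|\F_i|$, and $\sigma(n,k)$ for the largest value of $\sum_i|\F_i|$, over cross-Sperner $k$-tuples in $\Pow([n])$. Both are taken to be $0$ if there is no such tuple.

We begin with the product. Gerbner, Lemons, Palmer, Patk\'os and Sz\'ecsi~\cite{GLPPS} conjectured that $\pi(n,k)\le 2^{k(n-s)}$, where $s$ is the least integer with $\binom{s}{\floor{s/2}}\ge k$. Since $2^s/k\to\infty$ as $k\to\infty$, this is refuted by the main theorem of Behague, Kuperus, Morrison and Wright~\cite[Theorem~1.3]{BKMW}, which is the following.

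\begin{restatable}{theorem}{prodl}\label{thm:prodl}
For every $k\ge2$ and all sufficiently large $n$,
\[
\pi(n,k)\ge\left(\frac{2^n}{ek}\right)^k.
\]
\end{restatable}

Our main purpose is to give a simpler proof. Take many disjoint blocks of equal size, colour them evenly with $k$ colours, and let $\F_i$ consist of the sets that contain a block of colour $i$ and no block of another colour. The cross-Sperner property is then immediate, and the bound reduces to $e^x>1+x$.

The principle of asking for exactly one of $k$ independent monotone events comes from~\cite{BKMW}. There the events are initial segments of the colex order. Their densities are optimised and rounded, and the rounding error is carried through an intermediate lemma before it is absorbed. We use instead the `tribes' of Ben-Or and Linial~\cite{BL}, which removes the ordering, the optimisation and the error estimate.

We also reprove the remaining bounds of~\cite{BKMW}. The upper bound on the product comes out in a stronger form.

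\begin{restatable}{theorem}{produ}\label{thm:produ}
For all $n$ and all $k\ge2$,
\[
\pi(n,k)\le\left(\frac{2^n}{k+\sqrt{2k(k-1)}}\right)^k.
\]
\end{restatable}

The bound in~\cite[Theorem~1.4]{BKMW} is $(2^n/k^2)^k\floor{k/2}^{\floor{k/2}}\ceil{k/2}^{\ceil{k/2}}$, which is at least $(2^n/(2k))^k$ by the convexity of $x\ln x$. As $2k(k-1)\ge k^2$, Theorem~\ref{thm:produ} implies that bound, and it is strictly better for $k\ge3$.

For the sum we recover~\cite[Theorem~1.6]{BKMW}.

\begin{theorem}\label{thm:sum}
For $k\ge2$ and $n\ge2k$,
\[
2^n-\frac{3}{\sqrt2}\sqrt{2^nk}+2(k-1)~\le~\sigma(n,k)~\le~2^n-2\sqrt{2^n(k-1)}+2(k-1).
\]
Moreover, the upper bound holds for every $n$.
\end{theorem}

In~\cite{BKMW} the upper bounds rest on an estimate for the number of sets comparable to a given family, derived from the Harris--Kleitman inequality and also obtained by Gowty, Horsley and Mammoliti~\cite{GHM}. The $k$ families are merged into two, and the size of a merged family is then optimised. We treat all $k$ families at once, using an inequality of Gladkov~\cite{Gladkov}. Its short proof is included, so nothing below depends on a cited result.

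Section~\ref{sec:upsets} contains Gladkov's inequality, which is needed only for the upper bounds. Theorems~\ref{thm:prodl} and~\ref{thm:produ} are proved in Section~\ref{sec:prod}, and Theorem~\ref{thm:sum} in Section~\ref{sec:sum}. A reader interested only in the main theorem may go straight to Section~\ref{sec:prodl}. Section~\ref{sec:conc} discusses the gap that remains.

\section{Extending Seymour's Inequality}\label{sec:upsets}

The aim of this section is a form of~\eqref{eq:seymour} for $k$ families. An \emph{upset} is a subfamily of $\Pow([n])$ closed under taking supersets, and a \emph{downset} is one closed under taking subsets. The next lemma is the uniform case of~\cite[Theorem~2.1]{Gladkov}. The proof is Gladkov's induction, written more compactly.

\begin{lem}[Gladkov]\label{lem:gladkov}
Let $\U_1,\ldots,\U_k$ be upsets in $\Pow([n])$. Let $\A$ consist of the sets lying in at least two of them, $\B$ of those lying in none, and $\C_i$ of those lying in $\U_i$ only. Then
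\[
|\A||\B|\ge\sum_{i<j}|\C_i||\C_j|.
\]
\end{lem}

\begin{proof}
Put $Q(a,b,c_1,\ldots,c_k)=ab-\sum_{i<j}c_ic_j$ and $v=(|\A|,|\B|,|\C_1|,\ldots,|\C_k|)$. We show that $Q(v)\ge0$ by induction on $n$. If $n=0$, then $v$ has only one non-zero entry, so $Q(v)=0$.

For $n\ge1$ write $v=v_0+v_1$, where $v_0$ counts the sets avoiding $n$ and $v_1$ counts those containing $n$. Each half of $\Pow([n])$ is a copy of $\Pow([n-1])$ in which the $\U_i$ induce upsets, so $Q(v_0),Q(v_1)\ge0$. Since $Q$ is a quadratic form,
\[
Q(v)=2Q(v_0)+2Q(v_1)-Q(v_1-v_0),
\]
and it is enough to show that $Q(v_1-v_0)\le0$.

Write $v_1-v_0=(\alpha,-\beta,\delta_1,\ldots,\delta_k)$, and let $I=\{i:\delta_i>0\}$ and $J=\{j:\delta_j<0\}$. The family $\B\cup\bigcup_{i\in I}\C_i$ is a downset, so at most half of its members contain $n$. The family $\A\cup\bigcup_{j\in J}\C_j$ is an upset, so at least half of its members contain $n$. These two statements say that
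\[
\sum_{i\in I}\delta_i\le\beta\qquad\text{and}\qquad\sum_{j\in J}|\delta_j|\le\alpha.
\]
A product $\delta_i\delta_j$ is negative only when one index is in $I$ and the other is in $J$. Hence
\[
Q(v_1-v_0)=-\alpha\beta-\sum_{i<j}\delta_i\delta_j\le-\alpha\beta+\sum_{i\in I}\delta_i\sum_{j\in J}|\delta_j|\le0.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:key}
If $(\F_1,\ldots,\F_k)$ is cross-Sperner in $\Pow([n])$ and $f_i=|\F_i|$, then
\[
\sum_i f_i+2\sqrt{\sum_{i<j}f_if_j}\le2^n.
\]
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:gladkov} with $\U_i$ the family of all supersets of members of $\F_i$. The cross-Sperner property gives $\F_i\subseteq\C_i$, and so
\[
2^n-\sum_if_i\ge|\A|+|\B|\ge2\sqrt{|\A||\B|}\ge2\sqrt{\sum_{i<j}f_if_j}.\qedhere
\]
\end{proof}

For $k=2$ this is~\eqref{eq:seymour}. We claim no novelty for the corollary. Gladkov makes the same calculation for classes of equal size in~\cite[Section~4.1]{Gladkov}, and an earlier $k$-family extension of~\eqref{eq:seymour}, due to Peng and Zhao, is reported in~\cite{BNST}.

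\section{Bounding $\pi(n,k)$}\label{sec:prod}

We now prove the two theorems on the product, starting with the main one.

\subsection{Lower Bound on $\pi(n,k)$}\label{sec:prodl}

\prodl*

\begin{proof}
Let $\ell$ be a large integer, let $r=\floor{2^\ell/k}$, and let $n\ge kr\ell$. Choose $kr$ disjoint $\ell$-subsets of $[n]$, called \emph{blocks}, and give each of the colours $1,\ldots,k$ to $r$ of them. Define
\[
\F_i:=\{F\subseteq[n]: F\text{ contains a block of colour $i$ and no block of another colour}\}.
\]
A superset of a member of $\F_i$ still contains a block of colour $i$, so it lies in no other $\F_j$. Thus the families are cross-Sperner.

A uniformly random subset of $[n]$ contains each block independently with probability $2^{-\ell}$. Therefore, as $\ell\to\infty$,
\[
\frac{|\F_i|}{2^n}=(1-2^{-\ell})^{(k-1)r}-(1-2^{-\ell})^{kr}~\longrightarrow~e^{-(k-1)/k}-e^{-1}=\frac{e^{1/k}-1}{e}>\frac1{ek}.
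\]
So for some fixed $\ell$ and all $n\ge kr\ell$, every $\F_i$ has more than $2^n/(ek)$ members.
\end{proof}

The proof is complete; the example and remarks below only illustrate it.

\begin{example}
Take $k=3$, $\ell=2$ and $n=6$, with blocks $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$, one of each colour. A member of $\F_i$ is the $i$th block together with a proper subset of each of the other two, so $|\F_i|=9$. The product is $729$, whereas the bound conjectured in~\cite{GLPPS} is $512$.
\end{example}

\begin{remark}\label{rem:constant}
With $r=\floor{2^\ell\ln\frac{k}{k-1}}$ we have $(1-2^{-\ell})^r\to\frac{k-1}{k}$, and the same display gives $|\F_i|/2^n\to(k-1)^{k-1}/k^k$. So the argument also yields the sharper constant that~\cite[Lemma~3.1]{BKMW} gives as $n\to\infty$.
\end{remark}

\begin{remark}
Any $\ell$ with $2^\ell\ge6k^2$ works in the proof. Indeed, put $N=2^\ell$ and $q=1-1/N$. Since $kr\le N$, $q^{N-1}>1/e$ and $q^{-1}\ge e^{1/N}$,
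\[
\frac{|\F_i|}{2^n}=q^{kr}(q^{-r}-1)\ge q^{N-1}(q^{1-r}-q)>\frac{e^{(r-1)/N}-1}{e},
\]
and $(r-1)/N\ge\frac1k-\frac1{3k^2}\ge\ln(1+\frac1k)$. Thus $n$ of order $k^2\log k$ suffices. Theorem~\ref{thm:prodl} specifies no threshold, but we note that the colex construction of~\cite{BKMW} is more economical here, needing only $n$ of order $k\log k$.
\end{remark}

\subsection{Upper Bound on $\pi(n,k)$}

\produ*

\begin{proof}
Let $g$ be the geometric mean of the sizes $f_1,\ldots,f_k$ of the families in a cross-Sperner system. The AM--GM inequality gives $\sum_if_i\ge kg$ and $\sum_{i<j}f_if_j\ge\binom k2g^2$. By Corollary~\ref{cor:key}, $\bigl(k+\sqrt{2k(k-1)}\bigr)g\le2^n$.
\end{proof}

\section{Bounding $\sigma(n,k)$}\label{sec:sum}

The two lemmas of this section together make up Theorem~\ref{thm:sum}.

\subsection{Lower Bound on $\sigma(n,k)$}

We use the construction of~\cite[Section~4.1]{BKMW}, replacing the exact count made there by a one-line estimate.

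\begin{lem}
If $k\ge2$ and $n\ge2k$, then $\sigma(n,k)\ge2^n-\frac3{\sqrt2}\sqrt{2^nk}+2k-1$.
\end{lem}

\begin{proof}
Let $\ell$ be the integer for which $y:=2^\ell\sqrt{k/2^n}$ lies in $[1/\sqrt2,\sqrt2)$, so that $y+1/y\le3/\sqrt2$. Then
\[
1\le2^{n-1}/k\le4^\ell<2^{n+1}/k\le2^n,
\]
so $0\le\ell<n/2$ and there is an $\ell$-set $G\subseteq[n]$ disjoint from $[k-1]$. Put $\F_i=\{G\cup\{i\}\}$ for $i<k$, and let $\F_k$ consist of all sets comparable to none of these $k-1$ sets.

A set outside $\F_k$ either contains $G$, or consists of a proper subset of $G$ and at most one element of $[k-1]$. Hence
\[
|\F_k|\ge2^n-2^{n-\ell}-k(2^\ell-1)=2^n-\Bigl(y+\frac1y\Bigr)\sqrt{2^nk}+k\ge2^n-\frac3{\sqrt2}\sqrt{2^nk}+k.
\]
This is positive because $2^n\ge4^k\ge9k/2$, so the system is cross-Sperner. The other families contribute $k-1$ to the sum.
\end{proof}

When $n-\log_2k$ is an even integer we have $y=1$, and $3/\sqrt2$ may be replaced by $2$, as in~\cite{BKMW}.

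\subsection{Upper Bound on $\sigma(n,k)$}

\begin{lem}
For all $n$ and all $k\ge2$, we have $\sigma(n,k)\le2^n-2\sqrt{2^n(k-1)}+2(k-1)$.
\end{lem}

\begin{proof}
Let $f_1,\ldots,f_k\ge1$ be the sizes of the families in a cross-Sperner system, and let $S$ be their sum. Summing $f_if_j\ge f_i+f_j-1$ over all pairs gives
\[
\sum_{i<j}f_if_j\ge(k-1)(S-k/2)\ge(k-1)(S-k+1).
\]
By Corollary~\ref{cor:key},
\[
2^n\ge S+2\sqrt{(k-1)(S-k+1)}=\left(\sqrt{S-k+1}+\sqrt{k-1}\right)^2.
\]
Thus $S\le\bigl(\sqrt{2^n}-\sqrt{k-1}\bigr)^2+k-1$, which is the stated bound.
\end{proof}

\section{Closing remarks}\label{sec:conc}

By Remark~\ref{rem:constant} and Theorem~\ref{thm:produ}, for fixed $k$ and $n\to\infty$,
\[
\frac{(k-1)^{k-1}}{k^k}-o(1)~\le~\frac{\pi(n,k)^{1/k}}{2^n}~\le~\frac1{k+\sqrt{2k(k-1)}}.
\]
The two constants agree for $k=2$. For $k=3$ they are $0.1481\ldots$ and $0.1547\ldots$. As $k$ grows their ratio tends to $e(\sqrt2-1)\approx1.13$, compared with $e/2\approx1.36$ for the bounds of~\cite{BKMW}. Behague, Kuperus, Morrison and Wright conjecture that the lower constant is the true one~\cite[Conjecture~5.1]{BKMW}. We do not settle this.

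\end{document}
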